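\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Gill's rank bound for regular maps]{A short proof of Gill's rank bound for orientable regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill proved that if the Euler characteristic of a finite $(2,m,n)$-group has exactly $x$ prime divisors, then all but finitely many of the possible non-abelian composition factors are of Lie type and have rank at most $x$. We give a short proof of this theorem, in its explicit form. In place of the prime graph we use the fact that the order of a semisimple element divides a value of a squarefree polynomial.

The same argument shows that the bound on the rank is strict when $x\geq 3$. Combined with Gill's results for $x\leq 2$, this confirms his conjecture on almost simple groups.
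\end{abstract}

\maketitle

\section{Introduction}

A finite {\it $(2,m,n)$-group} is a triple $(G,g,h)$ in which $G$ is a finite group generated by elements $g$ and $h$, of orders $m$ and $n$, whose product is an involution. Such a triple describes a regular map on a closed orientable surface \cite{js}. Counting vertices, edges and faces gives the {\it Euler characteristic}
\begin{equation}\label{e: chi}
\chi=\frac{|G|}{m}-\frac{|G|}{2}+\frac{|G|}{n},
\end{equation}
which is even and at most $2$. Our subject is the way in which the primes dividing $\chi$ restrict the composition factors of $G$.

\subsection{Results}

The {\it rank} of a group of Lie type will mean the rank of the ambient simple algebraic group; thus ${}^2B_2(q)$ has rank $2$. We give a new proof of the main theorem of \cite{gill}.

\begin{thm}[Gill]\label{t: main}
Fix $x\geq 1$. Let $(G,g,h)$ be a finite $(2,m,n)$-group whose Euler characteristic has exactly $x$ distinct prime divisors, and let $T$ be a non-abelian composition factor of $G$. Then either $T$ is of Lie type and has rank at most $x$, or $T$ belongs to a finite list that depends only on $x$.
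\end{thm}

Gill's explicit description of the list \cite[Proposition 3.8]{gill} is recovered in Proposition~\ref{p: explicit}. The proof has three steps. First, $T$ has two cyclic subgroups such that every prime dividing both indices divides $\chi$. Second, when $T$ is of Lie type, a cyclic subgroup can account for at most one copy of each cyclotomic factor of $|T|$. Third, in rank $r$ there are $r+1$ cyclotomic factors of which a cyclic subgroup exhausts at most one. So $r-1$ factors survive both subgroups, and the defining characteristic supplies one more prime. The Suzuki and Ree groups take a few separate lines.

Gill conjectured in \cite[\S1.1]{gill} that the bound is strict when $G$ is almost simple. In \S\ref{s: strict} we deduce this, and a little more.

\begin{thm}\label{t: strict}
In Theorem~\ref{t: main}, suppose also that $x\geq 3$ or that $G$ is almost simple. Then, after enlarging the finite list, ``at most $x$'' can be replaced by ``at most $x-1$''.
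\end{thm}

The case $x\leq 2$ of Theorem~\ref{t: strict} is due to Gill \cite{gill, gillb}. It is the only place where we use results from those papers.

\subsection{The literature}

Sylow subgroups were used to study maps of given Euler characteristic in \cite{bns}, and the observation that a non-cyclic Sylow subgroup of odd order contributes a prime to $\chi$ is contained in \cite[Lemma 3.2]{cps}. Recent work in this line, such as \cite{cgs, hlzz, litian}, treats Euler characteristics of special shapes. The only proof of Theorem~\ref{t: main} that we know of is the original one. It takes the groups of Lie type family by family, and relies on a criterion for Sylow subgroups to be non-cyclic and on the determination by Vasil'ev and Vdovin \cite{vv} of independent sets in prime graphs. We need neither.

Our first step streamlines the reduction in \cite[\S3]{gill}. The treatment of alternating groups is Gill's, as is the plan of counting Zsigmondy primes and discarding two. The bound on element orders in the second step is a standard consequence of the theory of maximal tori \cite[\S3.3]{carter}, and the argument with invariants that accompanies it is Springer's \cite{springer}. The observation about long cycles in the third step also underlies the criteria for classical groups in \cite{vv}. Our contribution is to combine these ideas into a single count of polynomial factors, independent of the field.

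\section{Background on groups}\label{s: background}

We assume the classification of finite simple groups. Groups of Lie type are written as in \cite{gill}: the field parameter $q$ is an integral power of a prime $p$, also for the Suzuki and Ree groups, and the derived groups $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$, ${}^2F_4(2)'$ are included. If a group has several such names, our results apply to each. We write $o(a)$ for the order of an element $a$, and $\Phi_e$ for the $e$-th cyclotomic polynomial.

\begin{lem}\label{l: zsig}
There are pairwise distinct primes $t_e$, with $t_e\mid\Phi_e(q)$, defined for all $e\geq 1$ except for $e=1$ when $q=3$ and $e\in\{1,6\}$ when $q=2$. None of them is $p$, and $t_e\nmid q^2-1$ for $e\geq 3$.
\end{lem}
\begin{proof}
For $e\geq 3$ and $(q,e)\neq(2,6)$, Zsigmondy's theorem \cite{zsig} provides a prime $t_e$ modulo which $q$ has order exactly $e$. If $q\geq 4$, then $q-1$ and $q+1$ are not powers of the same prime, so we can choose distinct $t_1$ and $t_2$. If $q\leq 3$, take for $t_2$ the prime dividing $q+1$.
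\end{proof}

Call a simple group $T$ of Lie type {\it ordinary} if it has rank $r\geq 2$, is not of type ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$, and is not $B_2(2)'$ or $G_2(2)'$. We use the following textbook facts about ordinary groups; see \cite[\S\S2.9, 3.7]{carter}, \cite[\S\S22, 24]{mt} and \cite[\S3.3]{gls}.

\begin{enumerate}
\item[(F1)] We have $T=H/Z(H)$, where $H$ is the group of fixed points of a Frobenius map $\sigma$ on a simply connected simple algebraic group $\mathbf H$ of rank $r$. The group $H$ is perfect, and the Sylow $p$-subgroups of $T$ are not cyclic.

\item[(F2)] There is a $\sigma$-stable maximal torus $\mathbf S$ on which $\sigma$ acts by $u\mapsto\phi^{-1}(u^q)$, where $\phi$ is induced by a symmetry of the Dynkin diagram and normalizes the Weyl group $W$. Every semisimple element of $\mathbf H$ is conjugate into $\mathbf S$, and elements of $\mathbf S$ that are conjugate in $\mathbf H$ are conjugate under $W$.

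\item[(F3)] Identify the endomorphisms of $\mathbf S$ with those of its cocharacter lattice $Y\cong\mathbb Z^r$. The ring of $W$-invariant polynomials on $Y\otimes\mathbb C$ has homogeneous generators $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$, with $f_i\circ\phi=\epsilon_if_i$ for roots of unity $\epsilon_i$. If $\nu$ is the number of positive roots, then
$$|H|=q^{\nu}P(q),\qquad\text{where}\quad P(X)=\prod_{i=1}^r(X^{d_i}-\epsilon_i)\in\mathbb Z[X].$$
\end{enumerate}

The polynomial $P$ is the one in the familiar order formula, and it is written out in the proof of Lemma~\ref{l: count}. For the Suzuki and Ree groups we need the following.

\begin{enumerate}
\item[(F4)] For $q\geq 8$, the group ${}^2B_2(q)$ has order $q^2(q-1)(q^2+1)$, which is prime to $3$. The order of each element divides $4$ or one of $q-1$, $q-\sqrt{2q}+1$, $q+\sqrt{2q}+1$. These three numbers are odd, greater than $1$ and pairwise coprime, and they divide the group order \cite{suzuki}.

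\item[(F5)] The groups ${}^2G_2(q)$ with $q\geq 27$, and ${}^2F_4(2)'$, have non-cyclic Sylow $3$-subgroups \cite{gls, atlas}. For $q\geq 8$, the group ${}^2F_4(q)$ contains ${}^2F_4(2)'$ and ${}^2B_2(q)\times{}^2B_2(q)$ \cite{malle}.
\end{enumerate}

\section{Bounding the rank}\label{s: bound}

From now on $(G,g,h)$ is a finite $(2,m,n)$-group with Euler characteristic $\chi$, and $T$ is a non-abelian composition factor of $G$. Let $\pi$ be the set of primes dividing both $\chi$ and $|T|$, and put $y=|\pi|$. Both numbers are even, so $2\in\pi$.

\begin{lem}\label{l: two}
There are cyclic subgroups $K_1,K_2$ of $T$ such that every prime dividing both $|T:K_1|$ and $|T:K_2|$ lies in $\pi$. In particular, $\pi$ contains every prime for which the Sylow subgroups of $T$ are not cyclic.
\end{lem}
\begin{proof}
If $K$ is a cyclic subgroup and $N$ a normal subgroup of a finite group $M$, then $K\cap N$ and $KN/N$ are cyclic, and their indices in $N$ and $M/N$ divide $|M:K|$. We reach $T$ from $G$ by passing repeatedly to normal subgroups and quotients. So $\langle g\rangle$ and $\langle h\rangle$ give rise to cyclic subgroups $K_1$ and $K_2$ of $T$ whose indices divide $|G|/m$ and $|G|/n$. An odd prime dividing both indices also divides $|G|/2$, and so divides $\chi$ by (\ref{e: chi}).
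\end{proof}

\subsection{Minimal polynomials}

In this subsection $T$ is ordinary. For $w$ in the coset $W\phi$, let $\mu_w\in\mathbb Z[X]$ be the minimal polynomial of $w$ on $Y$. Since $w$ has finite order, $\mu_w$ is a product of {\it distinct} cyclotomic polynomials.

Moreover, $\mu_w$ divides $P$. Indeed, suppose that $wv=\zeta v$ with $0\neq v\in Y\otimes\mathbb C$. The invariants of a finite group separate its orbits, so $f_i(v)\neq 0$ for some $i$. Then $\zeta^{d_i}f_i(v)=f_i(wv)=\epsilon_if_i(v)$, whence $P(\zeta)=0$.

\begin{lem}\label{l: index}
For each cyclic subgroup $K$ of $T$ there is $w\in W\phi$ such that every prime dividing $P(q)/\mu_w(q)$ divides $|T:K|$.
\end{lem}
\begin{proof}
Put $Z=Z(H)$ and write $K=\langle aZ\rangle$ with $a\in H$. The $p'$-part of $a$ is semisimple and fixed by $\sigma$. It is therefore conjugate to some $u\in\mathbf S$, and $\sigma(u)$ is conjugate to $u$. By (F2), $u^q=w(u)$ for some $w\in W\phi$. Hence
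$$u^{\mu_w(q)}=\mu_w(w)(u)=1.$$
As $P(q)$ is prime to $p$, it follows that $o(a)$ divides $q^\nu\mu_w(q)$. Thus $P(q)/\mu_w(q)$ divides $|H:\langle a\rangle|$, which in turn divides $k|Z|$, where $k=|T:K|$.

It remains to see that every prime dividing $|Z|$ divides $k$. The subgroup $\langle a\rangle Z$ is abelian of index $k$ in $H$. The transfer from $H$ to this subgroup sends each $z\in Z$ to $z^k$, and it is trivial because $H$ is perfect.
\end{proof}

\begin{lem}\label{l: count}
There is a set $L$ of at least $r+1$ positive integers such that, for each $w\in W\phi$, the polynomial $\Phi_e$ divides $P/\mu_w$ for all but at most one $e\in L$.
\end{lem}
\begin{proof}
We shall choose $L$ so that $\Phi_e\mid P$ for all $e\in L$. Since $\mu_w$ is squarefree, $\Phi_e$ can fail to divide $P/\mu_w$ only if it divides $\mu_w$ and is an unrepeated factor of $P$. Call such an $e\in L$ {\it lost}. We must show that at most one $e$ is lost.

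In types ${}^2A_r$ and ${}^2E_6$ we have $W\phi=-W$, and $P$ comes from the untwisted polynomial by the substitution $X\mapsto -X$, up to sign. This substitution permutes the polynomials $\pm\Phi_e$, so these types follow from $A_r$ and $E_6$.

\smallskip
{\it Type $A_r$.} Here $P=(X^2-1)(X^3-1)\cdots(X^{r+1}-1)$ and $w$ is a permutation of $r+1$ coordinates. Take $L=\{1,\dots,r+1\}$. If $e$ is lost, then $e>(r+1)/2$ because $\Phi_e$ is unrepeated, and $e$ divides the length of a cycle of $w$ because $\Phi_e\mid\mu_w$. So $e$ is the length of the longest cycle of $w$.

\smallskip
{\it Types $B_r$, $C_r$, and types $D_r$, ${}^2D_r$ with $r\geq 4$.} Here
$$P=(X^2-1)(X^4-1)\cdots(X^{2r-2}-1)\,Q,$$
where $Q$, and our choice of $r+1$ integers, are as follows.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Type & $Q$ & $L$\\
\hline
$B_r$, $C_r$ & $X^{2r}-1$ & $\{1\}\cup\{2,4,\dots,2r\}$\\
$D_r$ & $X^r-1$ & $\{1,3\}\cup\{2,4,\dots,2r-2\}$\\
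${}^2D_r$, $r$ odd & $X^r+1$ & $\{1\}\cup\{2,4,\dots,2r\}$\\
${}^2D_r$, $r$ even & $X^r+1$ & $\{1,r-1\}\cup(\{2,4,\dots,2r\}\setminus\{r\})$\\
\hline
\end{tabular}
\end{center}
Let $e$ be lost, and let $\ell=e/\gcd(e,2)$, so that $\Phi_e$ divides $X^{2j}-1$ exactly when $\ell\mid j$. If $2\ell<r$, then $\Phi_e$ divides the two factors $X^{2\ell}-1$ and $X^{4\ell}-1$ of $P$. If $2\ell=r$, then the type is not ${}^2D_r$, by the choice of $L$, and $\Phi_e$ divides the two factors $X^{2\ell}-1$ and $Q$. Hence $\ell>r/2$.

Now $w$ is a signed permutation of $r$ coordinates. Its characteristic polynomial is a product of factors $X^c-\delta$, one for each cycle, where $c$ is the length of the cycle and $\delta=\pm1$ is the product of its signs. One of these factors is divisible by $\Phi_e$. For that cycle $\ell\mid c$, so $c=\ell$, and it is the only cycle of length greater than $r/2$. It determines $e$, since $e=c$ if $\delta=1$ and $e=2c$ if $\delta=-1$.

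\smallskip
{\it Exceptional types.} Let $L$ consist of all $e$ with $\Phi_e\mid P$. The order formulae give the following values.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Type & $\Phi_e$ repeated & $\Phi_e$ unrepeated\\
\hline
$G_2$ & $1,2$ & $3,6$\\
${}^3D_4$ & $1,2,3,6$ & $12$\\
$F_4$ & $1,2,3,4,6$ & $8,12$\\
$E_6$ & $1,2,3,4,6$ & $5,8,9,12$\\
$E_7$ & $1,2,3,4,6$ & $5,7,8,9,10,12,14,18$\\
$E_8$ & $1,2,3,4,5,6,8,10,12$ & $7,9,14,15,18,20,24,30$\\
\hline
\end{tabular}
\end{center}
In each row $|L|\geq r+1$, and every unrepeated factor has degree greater than $r/2$. Since $\deg\mu_w\leq r$, at most one of them divides $\mu_w$.
\end{proof}

\subsection{Applications to composition factors}

We can now prove the explicit form of the theorem. Write $p_j$ for the $j$-th smallest prime.

\begin{prop}\label{p: explicit}
With $T$ and $y$ as above, the following hold.
\begin{enumerate}
\item If $T$ is alternating of degree $k$, then $k<2p_{y+1}$.
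\item If $T$ is of Lie type, with rank $r$ and field parameter $q$, then $r\leq y$ when $q\geq 4$, while $r\leq y+1$ when $q=3$ and $r\leq y+2$ when $q=2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $t$ is an odd prime with $2t\leq k$, then two disjoint $t$-cycles generate a non-cyclic $t$-group, and $t\in\pi$ by Lemma~\ref{l: two}. So $k\geq 2p_{y+1}$ would put all of $p_1,\dots,p_{y+1}$ in $\pi$, which is impossible.

(2) Let $K_1,K_2$ be as in Lemma~\ref{l: two}. Suppose first that $T$ is ordinary, and let $w_1,w_2$ be the elements attached to $K_1,K_2$ by Lemma~\ref{l: index}. By Lemma~\ref{l: count} there are at least $r-1$ integers $e$ for which $\Phi_e$ divides both $P/\mu_{w_1}$ and $P/\mu_{w_2}$. For each of these, the prime $t_e$ of Lemma~\ref{l: zsig}, when it is defined, divides both $|T:K_1|$ and $|T:K_2|$, and so lies in $\pi$. Also $p\in\pi$, by (F1) and Lemma~\ref{l: two}. This gives at least $r$ distinct primes, less at most one if $q=3$ and at most two if $q=2$, as required.

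Since $2\in\pi$, there is nothing to prove if $r=1$, or if $r=2$ and $q\leq 3$. Only the Suzuki and Ree groups remain. If $T={}^2B_2(q)$, then one of the three odd numbers in (F4) is coprime to $|K_1||K_2|$. Its prime divisors lie in $\pi$, so $y\geq 2$. If $T={}^2G_2(q)$ with $q\geq 27$, or $T={}^2F_4(2)'$, then $\{2,3\}\subseteq\pi$ by (F5), which suffices. Finally, let $T={}^2F_4(q)$ with $q\geq 8$. By (F5), the Sylow subgroups of $T$ are non-cyclic for the prime $3$ and for every prime dividing $|{}^2B_2(q)|$. By (F4) this gives $y\geq 5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
We have $y\leq x$. So if $T$ is not of Lie type with rank at most $x$, then it is sporadic, or alternating of degree less than $2p_{x+1}$, or of Lie type with $q\leq 3$ and rank at most $x+2$. There are finitely many such groups.
\end{proof}

\section{The strict inequality}\label{s: strict}

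The count above used only two prime divisors of $q^2-1$, and there is usually a third.

\begin{prop}\label{p: strict}
If $T$ is of Lie type with $r\geq 3$ and $q\notin\{2,3,4,5,7,8,9,17\}$, then $r\leq y-1$.
\end{prop}
\begin{proof}
We first recall why $q^2-1$ has at least three prime divisors. The only consecutive pairs consisting of a power of $2$ and a power of $3$, both greater than $1$, are $\{2,3\}$, $\{3,4\}$ and $\{8,9\}$; this classical fact is a special case of \cite{mihailescu}. Suppose that $q\geq 4$ and that $q^2-1$ has at most two prime divisors. Then the coprime numbers $q\pm1$ (for $q$ even) or $(q\pm1)/2$ (for $q$ odd) are both prime powers. If $p=2$, one of them is a power of $3$, so $q\in\{4,8\}$. If $p=3$, one is a power of $2$, so $q=9$. If $p\geq 5$, one is a power of $2$ and the other a power of $3$, so $q\in\{5,7,17\}$. All of these values are excluded.

For ${}^2F_4(q)$ we have already shown that $y\geq 5$, so let $T$ be ordinary. As $r\geq 3$, the formulae in the proof of Lemma~\ref{l: count} show that $\Phi_1$ and $\Phi_2$ are repeated factors of $P$. Thus $X^2-1$ divides $P/\mu_w$ for every $w$, and Lemmas~\ref{l: two} and~\ref{l: index} put every prime divisor of $q^2-1$ in $\pi$. One of these is different from $t_1$ and $t_2$, and hence from all the primes counted in the proof of Proposition~\ref{p: explicit}.
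\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: strict}]
Let $x\geq 3$. If $T$ is of Lie type with rank $x$, then $q\leq 17$ by Proposition~\ref{p: strict}. So only finitely many groups need be added to the list in Theorem~\ref{t: main}.

Now let $x\leq 2$ and let $G$ be almost simple. Then $T$ is the socle of $G$, since the outer automorphism group of a finite simple group is solvable. If $x=1$, then $T$ is $PSL_2(5)$ or $PSL_2(7)$, by \cite[Theorem 1.2]{gill}. If $x=2$, then $T$ is $PSL_2(q)$ for some $q$, or is one of finitely many other groups, by \cite[Theorem 1.1]{gillb}.
\end{proof}

\end{document}
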